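# All finite-energy weak solutions of the two-component Hunter–Saxton system, and the sharp condition for uniqueness of α-dissipative solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for every finite-energy weak solution of the two-component Hunter–Saxton system. From it we show that α-dissipative solutions are characterized by one local balance law, for an arbitrary dissipation coefficient $\alpha(x,t)\in[0,1]$. They exist whenever α is continuous in $x$. They are unique for all data and all α with modulus of continuity ω if and only if $\int_0^1(s^2\omega(s))^{-1/3}ds=\infty$. Uniqueness among weak solutions was previously known only for constant α. We also show that every weak solution of bounded energy is asymptotic to a kink wave.

## 1. Introduction

Fix $\kappa\in\mathbb R$, and put $K(x,x')=\mathbf 1_{\{x'<x\}}-\kappa$ and $k=\sup|K|$. The two-component Hunter–Saxton system is
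$$
u_t+uu_x=F:=\frac12\int_{\mathbb R}K(x,x')\,e(x',t)\,dx',\qquad \rho_t+(u\rho)_x=0,\qquad e:=u_x^2+\rho^2. \tag{1}
$$
The case $\rho=0$ is the Hunter–Saxton equation. Throughout, $u_0\in C_b(\mathbb R)$ and $u_0',\rho_0\in L^2(\mathbb R)$. We fix Borel representatives and write $e_0=u_0'^2+\rho_0^2$ and $E(t)=\int e(x,t)\,dx$.

A **weak solution** is a pair $(u,\rho)$ such that:

- $u\in C(\mathbb R\times[0,\infty))$, $u(\cdot,0)=u_0$, and $u_x,\rho\in L^2(\mathbb R\times(0,T))$ for every $T$;
- the first equation of (1) holds in distributions on $\mathbb R\times(0,\infty)$;
- $\iint\rho(\phi_t+u\phi_x)\,dx\,dt+\int\rho_0\phi(\cdot,0)\,dx=0$ for all $\phi\in C_c^1(\mathbb R\times[0,\infty))$.

No energy inequality is assumed, and weak solutions are far from unique. Informally, an α-dissipative solution loses the fraction α of the energy that concentrates at wave breaking.

### 1.1 Previous results

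For the scalar equation, dissipative solutions ($\alpha=1$) are unique by Dafermos [D]. Conservative solutions ($\alpha=0$) are unique by Grunert–Holden [GH] and Gao–Liu–Wong [GLW1]. Cieślak and Jamróz [CJ] proved that the dissipative solution minimizes the energy among weak solutions.

For (1) with $\kappa=1/2$, Grunert and Nordli [GN] constructed α-dissipative solutions from a Lagrangian system. They assume that $\alpha=\alpha(x)$ is Lipschitz, with either $\alpha<1$ everywhere or $\alpha\equiv1$. Christiansen and Grunert [CG, §1] record the uniqueness of these solutions as open, already for $\rho=0$.

Gao and Liu [GL] recently proved existence, uniqueness and kink-wave asymptotics for **constant** $\alpha\in[0,1]$. Earlier asymptotic results for the scalar equation are in [GLW2, GL2]. For $\alpha<1$, the definition in [GL] uses an auxiliary transported measure ν, which is assumed to have a singular part at only countably many times. It also uses a dissipation rule on the set $\{\rho=0,\ u_x\ge 2/t\}$. This rule does not carry over directly to variable α, because the fraction lost depends on where the breaking took place.

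### 1.2 New results

Write
$$
\mathcal Lw=w_t+(uw)_x,\qquad e_-=u_x^2\,\mathbf 1_{\{\rho=0,\ u_x<0\}}.
$$
Proposition 5 gives two facts about every weak solution. First, $-\mathcal Le_-$ is a finite nonnegative measure; it records where energy concentrates. Second, as $t\downarrow0$, $e(\cdot,t)\,dx$ converges weakly to $e_0\,dx+\sigma$, where $\sigma\ge0$ is a finite singular measure. We call $(u_0,\rho_0,\sigma)$ the **data** of the solution. Any finite singular $\sigma\geq0$ may be prescribed.

**Definition.** Let $\alpha:\mathbb R\times(0,\infty)\to[0,1]$ be Borel. A weak solution is **α-dissipative** if
$$
\mathcal Le=\alpha\,\mathcal Le_-\qquad\text{on }\mathbb R\times(0,\infty). \tag{2}
$$

This law is local and involves only $(u,\rho)$. For constant α it is just a conservation law for $e-\alpha e_-$. The solutions of [GL] and [GN] satisfy it (Remarks 7 and 8).

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Consider the condition
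$$
\int_0^1\frac{ds}{(s^2\omega(s))^{1/3}}=\infty. \tag{O}
$$

**Theorem 1 (existence and sharp uniqueness).** Let $\kappa\in\mathbb R$.

1. If $\alpha(\cdot,t)$ is continuous for every $t$, an α-dissipative solution exists for all data.
2. If $|\alpha(x,t)-\alpha(x',t)|\le\omega(|x-x'|)$ for a modulus satisfying (O), this solution is unique.
3. Suppose the modulus ω fails (O). Then there are a time-independent $\alpha:\mathbb R\to[0,\frac12]$ with modulus ω and data admitting two α-dissipative solutions.
4. There are a step function $\alpha:\mathbb R\to\{0,\frac12\}$ and data admitting no α-dissipative solution.

In 3 and 4, $\rho_0=0$, $\sigma=0$, and $u_0'$ is bounded and compactly supported.

In particular, (2) singles out the Grunert–Nordli solution among all weak solutions, which answers the question in [CG]. The coefficient may also equal $1$ on part of the domain, and it need only be measurable in time. If $\omega(s)=s|\log s|^p$ near $0$, uniqueness holds exactly for $p\le3$. It fails in every Hölder class of exponent less than $1$.

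The proof rests on a description of all weak solutions. Put
$$
D(x,t)=1+tu_0'+\tfrac{t^2}{4}e_0=\big(1+\tfrac t2u_0'\big)^2+\tfrac{t^2}{4}\rho_0^2,\qquad J=\{u_0'<0,\ \rho_0=0\}.
$$
Let $\tau(x)$ be the positive zero of $D(x,\cdot)$, if there is one. Thus $\tau=-2/u_0'$ on $J$, and we set $\tau=\infty$ off $J$.

Call $(\pi,g,b)$ an **admissible triple** if:

- $\pi:\mathbb R\to\mathbb R$ is nondecreasing, locally absolutely continuous and onto;
- $g,b:\mathbb R\to[0,\infty)$ are Borel, and $\int_{\{b\le T\}}g\,d\xi<\infty$ for every $T$;
- $b\ge\tau\circ\pi$ a.e. on $\{g>0,\ \pi'>0\}$.

For such a triple set $a=\tau\circ\pi$, $f=e_0(\pi)\pi'$, $r=\rho_0(\pi)\pi'$, and
$$
y(\xi,t)=\pi(\xi)+tu_0(\pi(\xi))+\frac14\int K(\xi,\eta)\Big\{\big[t^2-(t-a)_+^2\big]f+(t-b)_+^2\,g\Big\}(\eta)\,d\eta. \tag{3}
$$
The label ξ carries its initial energy $f$ until time $a$, and it carries the new energy $g$ after time $b$.

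**Theorem 2 (all weak solutions).** For every admissible triple, the formulas
$$
u(y(\xi,t),t)=y_t(\xi,t),\qquad \rho(\cdot,t)\,dx=y(\cdot,t)_\#(r\,d\xi) \tag{4}
$$
define a weak solution. Every weak solution is of this form.

The triple need not be unique. We always use the representative of ρ given by (4), which is weakly continuous in time. The choice $g=0$ gives, for every π, the same solution $(u^d,\rho^d)$. This is the dissipative solution of [BC, W].

Next fix the data. For a Borel function $\lambda:J\to[0,1]$ and $\sigma((-\infty,x))\le m\le\sigma((-\infty,x])$, put
$$
Y_\lambda(x,m,t)=x+tu_0(x)+\frac{t^2}4\big(m-\kappa\sigma(\mathbb R)\big)+\frac14\int K(x,x')\Big\{\big[t^2-\lambda\,(t-\tau)_+^2\big]e_0\Big\}(x')\,dx'. \tag{5}
$$
Write $Y_\lambda(x,t)$ when $m=\sigma((-\infty,x))$, and let $X_\lambda(x)=Y_\lambda(x,\tau(x))$ for $x\in J$. In §4 we show that the curves (5) cover the half-plane and are characteristics of a weak solution $(u^\lambda,\rho^\lambda)$.

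**Theorem 3 (solutions satisfying the energy inequality).** The weak solutions with the given data and $\mathcal Le\le0$ are exactly the $(u^\lambda,\rho^\lambda)$. For any Borel α, the α-dissipative solutions are exactly the $(u^\lambda,\rho^\lambda)$ with λ satisfying
$$
\lambda(x)=\alpha\big(X_\lambda(x),\tau(x)\big)\qquad\text{for a.e. }x\in J. \tag{6}
$$

Finally, the asymptotic expansions of [GL] need no dissipation rule.

**Theorem 4 (large time).** Let $(u,\rho)$ be any weak solution with bounded energy. Then $E_\infty=\lim_{t\to\infty}E(t)$ exists. Let $v(x)$ be the point of $[-\kappa E_\infty,(1-\kappa)E_\infty]$ nearest to $x$, and let $w(x,t)=\frac t2v(4x/t^2)$. As $t\to\infty$,
$$
\|u-w\|_{L^\infty(\mathbb R)}=o(t),\qquad \|u_x-w_x\|_{L^2(\mathbb R)}+\|\rho\|_{L^2(\mathbb R)}=o(1).
$$
If $\mathcal Le\le0$ and $e_0\,dx+\sigma$ has compact support, these two quantities are $O(1)$ and $O(t^{-1/2})$ respectively.

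**Sources of the method.** The equation along characteristics is due to Dafermos [D]. Monotone families of non-unique characteristics are used by Alberti, Bianchini and Caravenna [ABC]. The mollification argument and the ODE (11) appear in [GL, §3], for the flow built there from ν. The measures $\mathcal B,\mathcal C$ below are analogous to Jamróz's measures of dissipation and accretion for the Camassa–Holm equation [J]. Condition (O) is Gripenberg's condition [G] for Volterra equations with a quadratic kernel.

There are two main new steps. A convexity argument produces a Lipschitz flow without any energy law (§2.2). A matching argument then pairs incoming with outgoing characteristics (§4.2).

## 2. Proof of Theorem 2

We use the following standard facts about a nondecreasing, locally absolutely continuous surjection $p:\mathbb R\to\mathbb R$.

- One has $p_\#(p'\,d\xi)=dx$. The images of null sets and of $\{p'=0\}$ are null.
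- If $G$ is locally absolutely continuous, so is $G\circ p$. Its derivative is $G'(p)p'$, read as $0$ where $p'=0$.
- If $\varphi\in L^1_{\rm loc}$ vanishes a.e. on $\{p'=0\}$, then $p_\#(\varphi\,d\xi)=\psi\,dx$ with $\psi(p)p'=\varphi$.

A *characteristic* is a $C^1$ solution of $\dot\gamma=u(\gamma,t)$.

### 2.1 Admissible triples give solutions

Put $h(\xi,t)=f\mathbf 1_{\{t<a\}}+g\mathbf 1_{\{t>b\}}$. Then (3) reads
$$
y(\xi,t)=\pi+tu_0(\pi)+\frac12\int_0^t(t-s)\int K(\xi,\eta)h(\eta,s)\,d\eta\,ds. \tag{7}
$$
The functions $y$ and $U=y_t$ are continuous, and they are locally absolutely continuous in ξ. Since $D=\frac14e_0(t-\tau)^2$ on $J$, we have $y_\xi=q$ and $U_\xi=q_t$, where
$$
q(\xi,t)=\pi'D(\pi,t)\mathbf 1_{\{t<a\}}+\tfrac14g\,(t-b)_+^2\ \ge0. \tag{8}
$$
For a.e. ξ the two terms are never positive at the same time. Using $D_t^2+\rho_0^2=e_0D$, we obtain, for a.e. ξ and all $t$,
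$$
q_t^2+r^2=qh,\qquad\text{and}\qquad h=0\ \text{ where }q=0.
$$

The map $y(\cdot,t)$ is nondecreasing. It is onto because $y-\pi$ is bounded on bounded time intervals. Since $q_t$ vanishes where $q=0$, we can write $q_t=\psi(y)q$, and then
$$
U(\xi_2,t)-U(\xi_1,t)=\int_{y(\xi_1,t)}^{y(\xi_2,t)}\psi\,dx.
$$
So $u$ is well defined by (4), and $u_x=\psi$. It is continuous because $(\xi,t)\mapsto(y,t)$ is a proper continuous surjection. As $r$ also vanishes where $q=0$, the function ρ is well defined. We have
$$
u_x(y,t)\,q=q_t,\qquad \rho(y,t)\,q=r,\qquad e(y,t)\,q=h. \tag{9}
$$
Hence $E(t)=\int h\,d\xi$ is locally bounded, and $F(y,t)=U_t$ for a.e. $t$.

For a test function φ, evaluated at $(y,t)$,
$$
\partial_t(Uq\phi)-\partial_\xi\big(\tfrac12U^2\phi\big)=\big(U\phi_t+\tfrac12U^2\phi_x+F\phi\big)q.
$$
Integrating in $(\xi,t)$ gives the first equation of (1). Integrating $r\frac{d}{dt}\phi(y,t)$ gives the second, with its initial condition.

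### 2.2 Every solution comes from a triple

Let $(u,\rho)$ be a weak solution.

**Step 1: characteristics.** For any characteristic γ, and any characteristics $\gamma_1\le\gamma_2$ on $[0,\infty)$, we claim that $\dot\gamma$ is locally absolutely continuous and that, for a.e. $t$,
$$
\ddot\gamma=F(\gamma,t),\qquad \int_{\gamma_1(t)}^{\gamma_2(t)}\rho\,dx=\int_{\gamma_1(0)}^{\gamma_2(0)}\rho_0\,dx. \tag{10}
$$
Let $j_\varepsilon$ be a standard mollifier. Since $\dot\gamma=u(\gamma,t)$, two applications of Cauchy–Schwarz give
$$
\int|u-\dot\gamma|\,(|u_x|+|\rho|)\,j_\varepsilon(x-\gamma)\,dx\le C\int_{|x-\gamma(t)|<\varepsilon}e\,dx.
$$
The right side tends to $0$ in $L^1$ on bounded time intervals, by dominated convergence.

The equation for $u$ gives, in distributions in time,
$$
\frac d{dt}\int u\,j_\varepsilon(x-\gamma)\,dx=\int\big[F-(u-\dot\gamma)u_x\big]j_\varepsilon(x-\gamma)\,dx.
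$$
Here $F$ is continuous in $x$ for a.e. $t$, and $|F|\le\frac k2E(t)$. Letting $\varepsilon\to0$ proves the first identity in (10).

For the second, test the equation for ρ with $\chi(t)\psi_\varepsilon$, where $\chi\in C_c^1([0,\infty))$ and $\psi_\varepsilon=j_\varepsilon*\mathbf 1_{[\gamma_1(t),\gamma_2(t)]}$. We have
$$
(\partial_t+u\partial_x)\psi_\varepsilon=(u-\dot\gamma_1)j_\varepsilon(x-\gamma_1)-(u-\dot\gamma_2)j_\varepsilon(x-\gamma_2).
$$
By the same estimate, this term contributes nothing in the limit. The claim follows.

By (10), $\dot\gamma$ stays bounded on bounded time intervals. With Peano's theorem, this shows that every point lies on a characteristic defined on all of $[0,\infty)$. It also shows that $L_T:=\sup_{\mathbb R\times[0,T]}|u|$ is finite.

**Step 2: a Lipschitz flow.** Order the global characteristics pointwise. By Zorn's lemma there is a maximal totally ordered family $\mathcal S$. By maximality, $\mathcal S$ is closed under locally uniform limits.

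The curves of $\mathcal S$ cover the half-plane. Suppose instead that $(x_0,t_0)$ is missed. Let $\gamma_-$ be the supremum of the members passing to its left, and $\gamma_+$ the infimum of those passing to its right. Use $\mp\infty$ if the corresponding family is empty. When finite, $\gamma_\pm$ are locally uniform limits of members of $\mathcal S$, so they are characteristics.

The maximum and minimum of two characteristics are characteristics, since the slopes agree wherever the curves meet. Take any characteristic $\gamma_0$ through $(x_0,t_0)$. Then $\min(\max(\gamma_0,\gamma_-),\gamma_+)$ is a characteristic through that point which is comparable with every member of $\mathcal S$. This contradicts maximality.

Choose $c_n>0$ with $\sum_{n\ge0}c_n=1$ and $\sum c_n nL_n<\infty$. Put $\Lambda(\gamma)=\sum c_n\gamma(n)$. If $\gamma_1\le\gamma_2$, then (10) gives
$$
(\gamma_2-\gamma_1)''=\frac12\int_{\gamma_1}^{\gamma_2}e\,dx\ge0.
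$$
So the gap is convex in time, and on $[0,n]$ it is bounded by its values at the endpoints. Hence
$$
0\le\gamma_2(t)-\gamma_1(t)\le(c_0^{-1}+c_n^{-1})\big(\Lambda(\gamma_2)-\Lambda(\gamma_1)\big),\qquad 0\le t\le n.
$$
It follows that Λ is injective on $\mathcal S$ and that $\Lambda(\mathcal S)$ is closed. This set is unbounded in both directions, because $\Lambda(\gamma)-\gamma(0)$ is bounded. It has no gap, because a point strictly between two consecutive curves would be uncovered. Thus $\Lambda(\mathcal S)=\mathbb R$.

Let $y(\xi,\cdot)$ be the member of $\mathcal S$ with $\Lambda=\xi$. Each $y(\cdot,t)$ is nondecreasing, Lipschitz and onto. Set $\pi=y(\cdot,0)$, and define $a,f,r$ from π as before.

**Step 3: the equation for $y_\xi$.** Now define $h=e(y,t)y_\xi$, which is integrable on each strip $\mathbb R\times(0,T)$. By (10), formula (7) holds with this $h$. Put
$$
q(\xi,t)=\pi'\big(1+tu_0'(\pi)\big)+\frac12\int_0^t(t-s)h(\xi,s)\,ds.
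$$
For each $t$, we have $q=y_\xi$ and $q_t=\partial_\xi y_t$ a.e. For a.e. ξ, the function $q(\xi,\cdot)$ is convex and lies in $W^{2,1}_{\rm loc}([0,\infty))$. It is nonnegative at rational times, hence at all times.

The chain rule gives $q_t=u_x(y,t)q$ a.e. The second identity of (10), applied to rational labels, gives $\rho(y,t)q=r$ a.e. By Fubini's theorem, for a.e. ξ,
$$
2qq_{tt}=q_t^2+r^2\qquad\text{for a.e. }t. \tag{11}
$$

Fix such a ξ. Where $q>0$, equation (11) shows that $q$ is smooth, and differentiating gives $q_{ttt}=0$. So $q$ is a polynomial of degree at most two on each interval of positivity. By convexity, its zero set $Z$ is a closed interval, possibly empty or a single point.

- If $\pi'>0$, the initial values and (11) give $q=\pi'D(\pi,t)$ up to the first zero, which is $t=a$.
- If $\pi'=0$, then $q=q_t=0$ at $t=0$.

If $Z$ is nonempty and bounded, let $b=\max Z$. Then $q=q_t=0$ at $t=b$, so $q=\frac14g\,(t-b)^2$ for $t>b$, with some $g>0$. Otherwise put $g=b=0$. In all cases (8) holds, and $b\ge a$ when $g>0$ and $\pi'>0$.

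The functions $g,b$ are measurable, as they can be read off from (8). We modify them on a null set to make them Borel. Finally,
$$
h=2q_{tt}=f\mathbf 1_{\{t<a\}}+g\mathbf 1_{\{t>b\}},
$$
so $\int_{\{b<t\}}g\le E(t)<\infty$ for a.e. $t$. The triple is therefore admissible, and (7) is (3). ∎

## 3. The energy balance

For an admissible triple, define the breaking and birth points
$$
P(\xi)=\big(y(\xi,a(\xi)),a(\xi)\big)\quad(a(\xi)<\infty),\qquad Q(\xi)=\big(y(\xi,b(\xi)),b(\xi)\big).
$$
Define measures on $\mathbb R\times(0,\infty)$ by
$$
\mathcal B=P_\#(f\mathbf 1_{\{a<\infty\}}d\xi),\qquad \mathcal C=Q_\#(g\mathbf 1_{\{b>0\}}d\xi).
$$
Also put $e_+=u_x^2\mathbf 1_{\{\rho=0,\ u_x\ge2/t\}}$.

**Proposition 5.** Every weak solution satisfies
$$
\mathcal Le_-=-\mathcal B,\qquad \mathcal Le_+=\mathcal C,\qquad \mathcal Le=\mathcal C-\mathcal B.
$$
As $t\downarrow0$, $e(\cdot,t)\,dx\rightharpoonup e_0\,dx+\sigma$, where $\sigma=\pi_\#(g\mathbf 1_{\{b=0\}}d\xi)$ is singular.

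In particular, $\mathcal B$ and $\mathcal C$ do not depend on the triple, and (2) is equivalent to
$$
\mathcal C=(1-\alpha)\mathcal B. \tag{12}
$$

*Proof.* We use (8) and (9). On $\{\pi'>0,\ t<a\}$, the value $\rho(y,t)$ vanishes exactly when $\rho_0(\pi)$ does. In that case
$$
u_x(y,t)=\frac{u_0'(\pi)}{1+tu_0'(\pi)/2}<\frac2t,
$$
and this is negative exactly when $a<\infty$. On $\{g>0,\ t>b\}$ we have $\rho(y,t)=0$ and $u_x(y,t)=2/(t-b)\ge2/t$. Hence
$$
e_-(y,t)\,q=f\mathbf 1_{\{t<a<\infty\}},\qquad e_+(y,t)\,q=g\mathbf 1_{\{t>b\}},\qquad (e-e_--e_+)(y,t)\,q=f\mathbf 1_{\{a=\infty\}}.
$$
Multiply by $\frac d{dt}\phi(y,t)=(\phi_t+u\phi_x)(y,t)$ and integrate. This gives the three balance laws.

The limit at $t=0$ follows from $e\,dx=y_\#(h\,d\xi)$ by dominated convergence. Since $a>0$, admissibility gives $\pi'=0$ a.e. on $\{g>0,\ b=0\}$. So σ is singular. ∎

The next consequence extends the theorem of [CJ] to the system. It also contains the uniqueness theorem of [GL] for $\alpha=1$, which assumes that $u_x$ is locally bounded above.

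**Corollary 6.** Let $E^d$ be the energy of $(u^d,\rho^d)$. For every weak solution with the same $(u_0,\rho_0)$:

1. $E-E^d$ is nonnegative and nondecreasing. If it vanishes at time $T$, then $(u,\rho)=(u^d,\rho^d)$ on $[0,T]$.
2. If $\sigma=0$ and $(u_x)_+\in L^3_{\rm loc}(\mathbb R\times(0,\infty))$, then $(u,\rho)=(u^d,\rho^d)$.

*Proof.* By (9), $E(t)-E^d(t)=\int_{\{b<t\}}g$. Together with (3), this proves 1. On $\{g>0,\ t>b\}$ we have $u_x^3(y,t)q=2g/(t-b)$, which is not integrable at $t=b$. So the hypotheses of 2 force $g=0$ a.e. ∎

**Remark 7.** Take a solution in the sense of [GL, Definition 1.2], with constant parameter $\alpha<1$. It is a weak solution in our sense. Its auxiliary measure satisfies $\mathcal L\nu=0$, and $\nu=(e+\frac{\alpha}{1-\alpha}e_+)\,dx$ for a.e. $t$. Proposition 5 gives $\mathcal C-\mathcal B+\frac\alpha{1-\alpha}\mathcal C=0$, which is (12). So the uniqueness theorem of [GL] follows from the constant case of Theorem 1.

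## 4. Proof of Theorem 3

### 4.1 The solutions $(u^\lambda,\rho^\lambda)$

Define π by
$$
\pi(\xi)+\sigma((-\infty,\pi(\xi)))\le\xi\le\pi(\xi)+\sigma((-\infty,\pi(\xi)]).
$$
It is nondecreasing, 1-Lipschitz and onto, and $\pi_\#d\xi=dx+\sigma$. Hence $\pi_\#((1-\pi')d\xi)=\sigma$. Let $N$ be a Lebesgue-null Borel set carrying σ. Then $\pi'=0$ a.e. on $\pi^{-1}(N)$ and $\pi'=1$ a.e. elsewhere. Set
$$
(g,b)=\begin{cases}(1,0)&\text{on }\pi^{-1}(N),\\ \big((1-\lambda(\pi))f,\ a\big)&\text{on }\pi^{-1}(J\setminus N),\\ (0,0)&\text{elsewhere.}\end{cases}
$$
This triple is admissible, and (3) becomes $y(\xi,t)=Y_\lambda(\pi(\xi),\xi-\pi(\xi),t)$.

Let $(u^\lambda,\rho^\lambda)$ be the resulting solution. It has data $(u_0,\rho_0,\sigma)$, and every curve (5) is one of its characteristics. Moreover,
$$
\rho^\lambda dx=Y_\lambda(\cdot,t)_\#(\rho_0\,dx),\qquad \mathcal B=(X_\lambda,\tau)_\#(\mathbf 1_Je_0\,dx),\qquad \mathcal C=(X_\lambda,\tau)_\#\big((1-\lambda)\mathbf 1_Je_0\,dx\big).
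$$
Thus $\mathcal Le\le0$, and (6) implies (12).

Conversely, if a weak solution has $\mathcal Le\le0$, then $\mathcal C\le\mathcal B$. By the Radon–Nikodym theorem it satisfies (12) for some Borel α with values in $[0,1]$. It remains to show that an α-dissipative solution equals $(u^\lambda,\rho^\lambda)$ for a solution λ of (6).

### 4.2 Matching incoming and outgoing labels

Let $(u,\rho)$ be α-dissipative, and let $(\pi,g,b)$ be any triple representing it. The difficulty is that energy may enter a breaking point on one label and leave on another.

Put $\xi_x=\min\pi^{-1}(x)$ and $\lambda(x)=\alpha(P(\xi_x))$ for $x\in J$. Then $\lambda(\pi(\xi))=\alpha(P(\xi))$ whenever $\pi'(\xi)>0$ and $a(\xi)<\infty$. Define the nonatomic measures
$$
\beta=g\mathbf 1_{\{b>0\}}\,d\eta,\qquad \tilde\beta=(1-\lambda(\pi))f\mathbf 1_{\{a<\infty\}}\,d\eta.
$$
By (12) they are finite, and
$$
Q_\#\beta=\mathcal C=P_\#\tilde\beta. \tag{13}
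$$

Let $m(\xi)=\int_{-\infty}^\xi g\mathbf 1_{\{b=0\}}\,d\eta$. By Proposition 5, this lies between $\sigma((-\infty,\pi(\xi)))$ and $\sigma((-\infty,\pi(\xi)])$. So
$$
\tilde y(\xi,t):=Y_\lambda(\pi(\xi),m(\xi),t)
$$
is a characteristic of $u^\lambda$. It has the same initial position and velocity as $y(\xi,\cdot)$. By (5), (7) and (13), for a.e. $t$,
$$
2y_{tt}(\xi,t)=A(\xi,t)+\beta\{\eta<\xi:\ b<t\},\qquad 2\tilde y_{tt}(\xi,t)=A(\xi,t)+\tilde\beta\{\eta<\xi:\ a<t\}, \tag{14}
$$
where $a,b$ are evaluated at η and
$$
A(\xi,t)=\int K(\xi,\eta)\big(f\mathbf 1_{\{a>t\}}+g\mathbf 1_{\{b=0\}}\big)d\eta-\kappa\,\mathcal C(\mathbb R\times(0,t)).
$$

**Step 1: isolated labels.** Let $\mathcal R$ be a Borel set of full measure with the following properties. On $\mathcal R$, the derivative $\pi'$ exists, the third admissibility condition holds, and $y_\xi(\xi,t)$ exists and equals (8) for all rational $t>0$.

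The difference quotients of $y$ in ξ are convex functions of $t$. Convex functions that converge on a dense subset of an open interval converge locally uniformly there. Hence $y_\xi(\xi,t)=q(\xi,t)$ for every $\xi\in\mathcal R$ and **every** $t>0$.

If also $q(\xi,t)>0$, monotonicity shows that $y(\eta,t)<y(\xi,t)$ exactly when $\eta<\xi$. Suppose $\xi\in\mathcal R$ and $q(\xi,\cdot)>0$ on an interval $S\subset(0,\infty)$. Evaluating (13) on $\{(x,t):t\in S,\ x<y(\xi,t)\}$ gives
$$
\beta\{\eta<\xi:\ b\in S\}=\tilde\beta\{\eta<\xi:\ a\in S\}. \tag{15}
$$

**Step 2: labels present from the start.** By (14) and (15), for $\xi\in\mathcal R$,
$$
y(\xi,t)=\tilde y(\xi,t)\quad\text{if }\pi'(\xi)>0\text{ and }t\le a(\xi),\quad\text{or if }g(\xi)>0\text{ and }b(\xi)=0. \tag{16}
$$
Let $I=\{\xi\in\mathcal R:\pi'>0,\ a<\infty\}$. On $I$, (16) gives $P=(X_\lambda,\tau)\circ\pi$. Since $\pi(I)$ has full measure in $J$, the function λ satisfies (6).

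Also, $r\ne0$ forces $\pi'>0$ and $a=\infty$. So (4) and (16) give $\rho=\rho^\lambda$.

**Step 3: matching.** We claim that for β-a.e. ζ there is $\xi\in I$ with
$$
P(\xi)=Q(\zeta)=:p,\qquad \tilde\beta\{\eta<\xi:P(\eta)=p\}=\beta\{\eta<\zeta:Q(\eta)=p\}. \tag{17}
$$
Put $\hat Q(\zeta)=\big(Q(\zeta),\ \beta\{\eta<\zeta:Q(\eta)=Q(\zeta)\}\big)$, and define $\hat P$ in the same way from $P$ and $\tilde\beta$.

The last coordinates vanish except over the countably many atoms of $\mathcal C$. Over an atom $p$, both are distributed as Lebesgue measure on $[0,\mathcal C\{p\}]$, because β and $\tilde\beta$ are nonatomic. Thus $\hat Q_\#\beta=\hat P_\#\tilde\beta$.

The measure $\tilde\beta$ is carried by $I$. By Lusin's theorem, $\hat P(I)$ contains a countable union of compact sets that carries $\hat P_\#\tilde\beta$. Hence $\hat Q(\zeta)\in\hat P(I)$ for β-a.e. ζ, as claimed.

**Step 4: labels born later.** Take $\zeta\in\mathcal R$ with $g(\zeta)>0$ and $\xi\in I$ satisfying (17). Write $p=(x_0,s)$, so that $s=a(\xi)=b(\zeta)>0$.

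The function $y(\cdot,s)$ is constant between ξ and ζ. By (8), $f\mathbf 1_{\{a>s\}}$ and $g\mathbf 1_{\{b<s\}}$ vanish a.e. between these labels. For $t>s$ this gives $A(\zeta,t)=A(\xi,t)$. Together with (15), applied to ξ on $(0,s)$ and to ζ on $(s,t)$, it also gives
$$
\begin{aligned}
\beta\{\eta<\zeta:b<s\}&=\beta\{\eta<\xi:b<s\}=\tilde\beta\{\eta<\xi:a<s\},\\
\beta\{\eta<\zeta:s<b<t\}&=\tilde\beta\{\eta<\zeta:s<a<t\}=\tilde\beta\{\eta<\xi:s<a<t\}.
\end{aligned}
$$
At time $s$ itself, (13) and (17) give
$$
\beta\{\eta<\zeta:b=s\}=\mathcal C\big((-\infty,x_0)\times\{s\}\big)+\beta\{\eta<\zeta:Q(\eta)=p\}=\tilde\beta\{\eta<\xi:a=s\}.
$$
Adding these three identities and using (14), we get $y_{tt}(\zeta,t)=\tilde y_{tt}(\xi,t)$ for a.e. $t>s$. By (16), both curves have position $x_0$ and velocity $u(x_0,s)$ at time $s$. Therefore $y(\zeta,t)=\tilde y(\xi,t)$ for $t\ge s$.

**Step 5: conclusion.** Fix $t>0$. By Steps 2–4, for a.e. ζ with $q(\zeta,t)>0$, the curve $y(\zeta,\cdot)$ coincides near time $t$ with a characteristic of $u^\lambda$. So $u=u^\lambda$ at $(y(\zeta,t),t)$. These points $y(\zeta,t)$ have full measure in $\mathbb R$, and continuity gives $u=u^\lambda$. ∎

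**Remark 8.** For $\kappa=1/2$, integrating the Lagrangian system of [GN] twice in time gives (5) and (6), where σ is the singular energy released at $t=0$. So (2) characterizes exactly the solutions constructed there.

A law of this kind is needed. If the level sets of τ in $J$ are null, then for *every* λ the energy $e(\cdot,t)\,dx$ of $(u^\lambda,\rho^\lambda)$ is weakly continuous for $t>0$. The inequality $\mathcal Le\le0$, together with a rule for the jumps of the energy measure in time, therefore cannot select a solution.

## 5. Proof of Theorem 1

By Theorem 3 it suffices to study (6). From (5),
$$
X_\lambda(x)=X_0(x)-\frac14\int_JK(x,x')\big(\tau(x)-\tau(x')\big)_+^2\lambda(x')e_0(x')\,dx'. \tag{18}
$$

### Part 1: existence

The map $\mathcal T\lambda=\alpha(X_\lambda,\tau)$ preserves the closed, bounded, convex set $\{0\le\lambda\le1\}$ in $L^2(J,e_0\,dx)$. Suppose $\lambda_n\rightharpoonup\lambda$ weakly in this set. For fixed $x$ the kernel in (18) is bounded, so $X_{\lambda_n}\to X_\lambda$ pointwise. By dominated convergence, $\mathcal T\lambda_n\to\mathcal T\lambda$ strongly. Thus $\mathcal T$ is continuous and compact, and Schauder's theorem gives a fixed point.

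### Part 2: uniqueness

Let $\lambda_1,\lambda_2$ solve (6), and put
$$
z(t)=\frac k4\int_J(t-\tau)_+^2\,|\lambda_1-\lambda_2|\,e_0\,dx,\qquad M=\tau_\#(\mathbf 1_Je_0\,dx).
$$
By (18), $|\lambda_1-\lambda_2|\le\omega(z(\tau))$ a.e. on $J$. Hence
$$
z(t)\le\frac k4\int(t-t')_+^2\,\omega(z(t'))\,dM(t').
$$

We remove the measure $M$ by a change of time. Let $\theta:[0,\infty)\to[0,\infty)$ be the generalized inverse of $t\mapsto t+M((0,t))$. It is nondecreasing, 1-Lipschitz and onto, and $\theta_\#ds=dt+M\ge M$. So $Z=z\circ\theta$ satisfies
$$
Z(s)\le W(s):=\frac k4\int_0^s(s-s')^2\,\omega(Z(s'))\,ds'.
$$

Extend $W$ by zero to $s<0$. It is nondecreasing and $C^3$, with $0\le W'''\le\frac k2\omega(W)$. For $\delta>0$, Taylor's formula at $s$ gives
$$
2\delta W'(s)\le3W(s)-4W(s-\delta)+W(s-2\delta)+\tfrac43\delta^3\sup_{s'\le s}W'''(s')\le3W(s)+\tfrac{2k}3\delta^3\omega(W(s)).
$$
Where $W>0$, choose $\delta=(W/\omega(W))^{1/3}$. This yields
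$$
W'\le\big(\tfrac32+\tfrac k3\big)\big(W^2\omega(W)\big)^{1/3}.
$$
If $W$ were positive somewhere, integrating from its last zero would contradict (O). Hence $z\equiv0$, and $\lambda_1=\lambda_2$ a.e.

### Data for Parts 3 and 4

The reflection $(u,\rho,\alpha)(x,t)\mapsto(-u,\rho,\alpha)(-x,t)$ preserves (2) and replaces κ by $1-\kappa$. So we may assume $\kappa\le\frac12$. We construct data whose conservative solution breaks infinitely often, always at $x=0$.

Let $d_n>0$ for $n\ge1$, with $\bar E=\sum d_n<\infty$. Put
$$
t_n=1+\sum_{j>n}d_j,\qquad \ell_n=\tfrac14d_nt_n^2,
$$
$$
\Phi(t)=c(t-1)+\frac{\kappa\bar E}4(t^2-1)-\frac14\sum_jd_j(t-t_j)_+^2.
$$
Choose $c$ so large that Φ is strictly increasing on $[1,t_1]$. Note that $\Phi(1)=0$. Define
$$
x_*=c+\frac{\kappa\bar E}{4},\qquad x_n=x_*+\Phi(t_n)+\sum_{j>n}\ell_j,\qquad I_n=(x_n,x_n+\ell_n).
$$
These intervals are disjoint, and $I_{n+1}$ lies to the left of $I_n$. The part of $(x_*,x_n)$ outside all the intervals has length $\Phi(t_n)$.

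Take $\rho_0=0$ and $\sigma=0$. Let $u_0(x_*)=-c$, with $u_0'=-2/t_n$ on $I_n$ and $u_0'=0$ elsewhere. Then $\tau=t_n$ on $I_n$, and $\int_{I_n}e_0=d_n$.

For $\lambda=0$ we have $\partial_xY_0=D$ and $Y_0(x_*,t)=-c(t-1)-\frac{\kappa\bar E}4(t^2-1)$. So for $x\in I_n$,
$$
X_0(x)=Y_0(x_*,t_n)+\Phi(t_n)+\frac14\sum_{j>n}d_j(t_n-t_j)^2=0.
$$
By (18), every $X_\lambda$ is a constant $-z_n$ on $I_n$. For time-independent α, equation (6) is therefore equivalent to $\lambda=\alpha(-z_n)$ a.e. on $I_n$, together with
$$
z_n=\frac{1-\kappa}4\sum_{j>n}d_j\,(t_n-t_j)^2\,\alpha(-z_j),\qquad n\ge1. \tag{19}
$$

### Part 3: non-uniqueness

Replacing ω by $\min(\omega,\frac12)$, we may assume $\omega\le\frac12$. Let $\alpha(x)=\omega(\max(-x,0))$. This has modulus ω, because ω is nondecreasing and subadditive. Choose
$$
d_n=3\left(\frac{2^{-n}}{\omega(2^{-n})}\right)^{1/3}\le6\int_{2^{-n-1}}^{2^{-n}}\frac{ds}{(s^2\omega(s))^{1/3}}.
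$$
These numbers are summable because (O) fails.

The sequence $z_n=0$ solves (19) and gives the conservative solution. For a second solution, note that the right side of (19) is bounded and nondecreasing in each $z_j$. At $z_j=2^{-j}$, its term $j=n+1$ alone is at least
$$
\tfrac18d_{n+1}^3\,\omega(2^{-n-1})=\tfrac{27}{16}\,2^{-n}\geq 2^{-n}.
$$
So the iterates of (19) starting from $(2^{-n})$ increase. By dominated convergence, their limit solves (19), and it has $z_n\ge2^{-n}$.

For $t>t_1$, the corresponding α-dissipative solution has energy $\bar E-\sum d_n\omega(z_n)<\bar E$. It therefore differs from the conservative one.

### Part 4: non-existence

Take $d_n=2^{-n}$ and $\alpha=\frac12\mathbf 1_{[0,\infty)}$. A solution of (19) has $z_n\ge0$, and $z_n=0$ exactly when $z_j>0$ for all $j>n$.

Suppose some $z_n=0$. Then $z_j>0$ for all $j>n$, and the rule at $n+1$ gives $z_{n+1}=0$, a contradiction. So all $z_n$ are positive. The rule then gives $z_1=0$, again a contradiction. ∎

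## 6. Proof of Theorem 4

Represent the solution by a triple. By (9),
$$
E(t)=\int_{\{\tau>t\}}e_0\,dx+\int_{\{b<t\}}g\,d\xi.
$$
Since $E$ is bounded, $g\in L^1$. Hence $E(t)\to E_\infty=\int h_\infty\,d\xi$, where $h_\infty=f\mathbf 1_{\{a=\infty\}}+g$. Put
$$
H(\xi)=\int K(\xi,\eta)h_\infty(\eta)\,d\eta\in[-\kappa E_\infty,(1-\kappa)E_\infty],
$$
$$
\varepsilon(t)=\|u_0\|_\infty+\frac k2\Big(\int_J\min(\tau,t)\,e_0\,dx+\int\min(b,t)\,g\,d\xi\Big).
$$
By dominated convergence, $\varepsilon(t)=o(t)$.

The function $t^2-(t-s)_+^2$ lies between $0$ and $2t\min(s,t)$, and its $t$-derivative is $2\min(s,t)$. So (3) gives
$$
\big|y-\pi-\tfrac{t^2}4H\big|\le t\,\varepsilon(t),\qquad \big|y_t-\tfrac t2H\big|\le\varepsilon(t).
$$
Since $v$ is 1-Lipschitz,
$$
|u-w|(y,t)\le3\varepsilon(t)+\tfrac t2\,\big|v(H+4\pi/t^2)-H\big|.
$$
The last absolute value is at most $4|\pi|/t^2$, because $v(H)=H$. If $\pi(\xi)\ge0$, it is also at most $(1-\kappa)E_\infty-H=\int_\xi^\infty h_\infty$. If $\pi(\xi)\le0$, it is at most $\int_{-\infty}^\xi h_\infty$. Hence, for every $R>0$,
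$$
\|u-w\|_\infty\le3\varepsilon(t)+\frac{2R}t+\frac t2\int_{\{|\pi|>R\}}h_\infty\,d\xi. \tag{20}
$$
Divide by $t$, let $t\to\infty$, and then let $R\to\infty$. This proves $\|u-w\|_\infty=o(t)$.

Next, $w_x=2/t$ on an interval of length $t^2E_\infty/4$, and $w_x=0$ elsewhere. So $\|w_x\|_2^2=E_\infty$, and
$$
\|u_x-w_x\|_2^2+\|\rho\|_2^2=E(t)-E_\infty-2\int(u_x-w_x)w_x\,dx\le E(t)-E_\infty+\frac8t\|u-w\|_\infty. \tag{21}
$$
The right side tends to $0$.

Finally, suppose $\mathcal Le\le0$ and the initial energy is supported in $[-R,R]$. By Theorem 3 we may use the triple of §4.1. The integral in (20) then vanishes, and
$$
\int bg\,d\xi\le\int_J\tau e_0\,dx=2\int_J|u_0'|\,dx<\infty.
$$
So $\varepsilon(t)$ is bounded. Also $E(t)-E_\infty\le t^{-1}\int_J\tau e_0\,dx$. The stated rates follow from (20) and (21). ∎
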